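# Pinching holomorphic correspondences by an area estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of both pinching theorems of Bullett and Haïssinsky. Each doubling of the width of the pinched collar changes the conformal structure only on a set of small area, so the deformation is uniformly Cauchy. The proof removes the weak hyperbolicity hypothesis and gives a rate of convergence.

## 1. Setting and results

Let $f_c(z)=z^2+c$ have connected filled Julia set $K_c$, and let $\beta$ be the landing point of the external ray of angle $0$.

The matings pinched in [BH] are those of Bullett and Harvey [BHa], between $f_c$ and a faithful discrete representation of $C_2*C_3$ with connected ordinary set. Their surgery produces the following data.

- A Möbius involution $J$ and Jordan domains $V\Subset U$, with $J$ exchanging $U$ and $\hat{\mathbb C}\setminus\overline U$.
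- A quadratic-like map $f:\overline V\to\overline U$, hybrid equivalent to $f_c$.
- A cubic rational map $Q$ whose fibres meeting $\overline V$ are the sets $f^{-1}(z)\cup\{Jz\}$, $z\in\overline U$. It maps $A=\overline U\setminus V$ with degree three onto a closed disc $\Delta$, with one double and one simple critical point inside $A$.

We put the double critical point and its value at $\infty$, so that $Q$ is a polynomial. The mating is the correspondence
$$F(z)=\{Jz',Jz''\},\qquad\text{where }\{z,z',z''\}\text{ is a fibre of }Q .$$
Let $\Lambda_-$ be the filled Julia set of $f$. Put $\Lambda_+=J\Lambda_-$, $\Lambda=\Lambda_-\cup\Lambda_+$ and $\Omega=\hat{\mathbb C}\setminus\Lambda$. We write $\beta,\beta'$ for the points of $\Lambda_-$ corresponding to $\beta,-\beta$.

Folding $\partial\Delta$ by $Q(z)\sim Q(Jz)$, $z\in\partial U$, gives a sphere $\Sigma$. The rules $\pi=Q$ on $A$ and $\pi f=\pi=\pi J$ define a holomorphic branched covering $\pi:\Omega\to\Sigma$ whose fibres are the grand orbits.

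The sphere $\Sigma$ is an orbifold with a cone point $P=\pi(\infty)$ of order 3 and three cone points of order 2. These are the other critical value $R\in\Delta$ and the ends of the arc $m=\pi(\partial U)$. The local degree of $\pi$ equals the cone order except at the *fold points*: the noncritical point $T\in A$ over $R$, its iterated $f$-preimages, and their $J$-images.

View $\Sigma$ topologically as a square pillowcase with $m$ a vertical edge. For $p/q$ in lowest terms, let $\delta=\delta_{p/q}$ be the geodesic arc of slope $p/q$ joining two cone points of order 2. The set to be pinched is $\mathcal R=\pi^{-1}(\delta)$, the grand orbit of the arc $\gamma_{p/q}$ of [BH]. We call its components *arcs*.

The *classes* are the closures of the arcs and the remaining single points. Closures that meet are merged into one class; this happens only when $0$ is an iterated preimage of $\beta$. Points in the same class are *equivalent*.

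**Theorem.** *Assume one of the following.*

*(A) $\delta=\delta_0$, and if $0$ is recurrent for $f_c$ then $\beta\notin\omega(0)$.*

*(B) $c=0$, and $p/q$ is arbitrary.*

*Then there is a continuous path of quasiconformal maps $\varphi_t$, $0\le t<1$, with $\varphi_0=\mathrm{id}$ and $F_t=\varphi_tF\varphi_t^{-1}$ holomorphic, with these properties.*

1. *$(F_t,\varphi_t)$ converges uniformly to a pair $(F_1,\varphi_1)$, and $\sup|\varphi_t-\varphi_1|\le C(1-t)^\alpha$ for some $C,\alpha>0$.*
2. *The fibres of $\varphi_1$ are exactly the classes.*
3. *In case (A), $F_1$ is a mating of $f_c$ with $PSL_2(\mathbb Z)$. In case (B), it is a mating of $z^2$ with the circle-packing representation $r_{p/2q}$.*

Part 3 uses the definitions of [BH].

- In case (A), there is a completely invariant domain on which the branches of $F_1$ are conformally conjugate to $z+1$ and $z/(z+1)$ on $\mathbb H$. Its complement consists of two closed sets meeting in one point. On these, $F_1$ is conjugate to $f_c$ and $f_c^{-1}$ on $K_c$, by homeomorphisms conformal on the interiors.
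- In case (B), $F_1$ is topologically conjugate to $F$ with the classes collapsed. Moreover, on each component of $\varphi_1(\Omega\setminus\mathcal R)$ whose boundary meets $\varphi_1\Lambda_-\cap\varphi_1\Lambda_+$, the stabiliser is conformally conjugate to $PSL_2(\mathbb Z)$ acting on $\mathbb H$.

### Previous work

Theorem 2 of [BH] is case (A) for weakly hyperbolic $f_c$, and Theorem 3 of [BH] is case (B). Neither has a rate, and I know no other proof of either.

That proof obtains equicontinuity from the modulus estimates of Haïssinsky–Tan [HT] and Haïssinsky [H3], spread to all scales by weak hyperbolicity. It obtains uniqueness of the limit from zero-area and rigidity theorems [H2]. It also uses an auxiliary rational map, David surgery for $c=1/4$, and a local analysis of the cusp.

Cui and Tan [CT] prove convergence of pinching for geometrically finite rational maps. The recurrence condition in (A) is that of Haïssinsky's parabolic surgery [H1]. Modular matings are now known to exist for all quadratic rational maps with a fixed point of multiplier 1 and connected Julia set [BL, BLLM]. Petersen and Roesch [PR] relate those maps to polynomials. These existence results do not assert convergence of a pinching path.

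### What is new

We prove directly that $\varphi_t$ is Cauchy, so no equicontinuity, zero-area or rigidity argument is needed. This also yields the rate and removes weak hyperbolicity. Besides textbook material, we use only Mañé's theorem, stated in §3. For case (A) alone, take $q=1$ and skip §7.

The idea that a deformation in the thin part has little effect because its support has small area is borrowed from McMullen [Mc]. Our test functions are akin to the length–area metrics of [HT].

## 2. The deformation

**Lemma 1.**

*(a) There are $q$ **main** arcs joining $\Lambda_-$ to $\Lambda_+$, and $f$ permutes their ends at $\Lambda_-$ cyclically.*

*(b) Finitely many other arcs, the **first** arcs, meet $A$; they lie in $U$. Each non-main arc is mapped homeomorphically onto a first arc by a map $g=f^n$ or $g=f^nJ$, $n\ge0$.*

*(c) An arc either has two ends tending to $\Lambda$, or has one such end and stops at a fold point (a **spike**). Each such end converges to a point of $\partial\Lambda$, its **tip**. For $q=1$, the main arc joins $\beta$ to $J\beta$, and the only first arc is a spike with tip $\beta'$.*

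*(d) Tips are distinct, except that in case (A) two spikes may share a precritical tip or its $J$-image. Thus each class is a point or a closed topological arc.*

*Proof.* Isotope $m$, and move $U$ by the lifted isotopy, so that $m$ and $\delta$ are both straight in the pillowcase. Cutting along $m$ divides $\delta$ into disjoint pieces in $\Delta$: chords separating $R$ from $P$ and, for odd $q$, one spoke ending at $R$.

Their $q$ endpoints on $\partial\Delta$ correspond to a $J$-invariant subset of $\partial U$. Let $\iota$ be the involution of this set exchanging the ends of each chord and fixing the end of the spoke. Since $\delta$ is a single arc, $J\iota$ is a $q$-cycle.

Choose a closed disc $E\subset\Delta\setminus\{P\}$ that contains $R$ and the pieces and meets $\partial\Delta$ in an interval. Its preimage consists of a copy $E'\ni T$ and a double cover $E''$. Since $P$ is totally ramified, $Q^{-1}(\Delta\setminus E)$ is connected. Hence $E''$ does not disconnect $A$, so it joins $\partial U$ to $\partial V$. As $Q$ is injective on $\partial U$, $E'$ is attached to $\partial V$.

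The pieces therefore lift to $q$ paths crossing $A$ and to one copy of the whole system in $E'$. The path from $x\in\partial U$ ends at a point $x'\in\partial V$ with $f(x')=J\iota x$. Successive lifts under $f$ continue these paths to $q$ cyclically permuted rays. With their $J$-images, they form the main arcs.

The pieces in $E'$, continued by lifts of the rays, form the first arcs. Any other arc in $U$ lies in $V$ and covers an arc in $U$ under $f$. Every orbit in $V\setminus\Lambda_-$ reaches $A$, which proves (a) and (b).

In the logarithmic Böttcher coordinate of $f_c$, a periodic end is invariant under a contraction $\zeta\mapsto(\zeta+k)/2^q$. It therefore tends nontangentially to the angle $k/(2^q-1)$. So it stays within bounded hyperbolic distance of that periodic external ray, and lands with it. Pulling back gives (c).

In case (B) the periodic ends have distinct tips, because an iterate fixing a point of the circle preserves the linear order of the ends there. In both cases, then, the number of ends at a tip $z\in\Lambda_-$ is the local degree of a high iterate of $f$ at $z$. This is 1, or 2 if $z$ is precritical, proving (d). ∎

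**Collars.** Use the band model for the universal cover of $\Sigma$, with a lift of $\delta$ as the real axis. After rescaling, a thin neighbourhood $N$ of $\delta$ is the quotient of
$$S=\{w=x+iy:\ |y|<2\}$$
by an infinite dihedral group of maps $w\mapsto\pm w+\text{const}$.

Each arc lies in its own component $Y$ of $\pi^{-1}(N)$, its *collar*. The map $S\to N$ lifts to $\psi_Y:S\to Y$. This lift is bijective, except for spikes, where it is the quotient by a half-turn. By the Schwarz lemma, $Y$ stays within bounded hyperbolic distance of its arc, so its ends converge to the same tips.

For a main collar, let $x\to+\infty$ be the end at $\Lambda_-$. Since $f^q$ preserves $\pi$ and this end, and moves points outwards, there is $\ell>0$ with
$$f^q\psi_Y(w)=\psi_Y(w-\ell)\quad\text{for large }x. \tag{1}$$

**Stretching.** Put $\varepsilon=1-t$ and
$$L_t(x+iy)=x+i\int_0^yk_t,\qquad k_t(y)=\begin{cases}\max(\varepsilon,|y|)^{-2},&|y|\le1,\\ 1,&|y|>1.\end{cases}$$
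Then $L_t$ maps $S$ onto $\{|y|<2/\varepsilon\}$, and maps $\{|y|\le\varepsilon\}$ onto $\{|y|\le1/\varepsilon\}$.

The Beltrami coefficient of $L_t$ descends to $N$. Pull it back by $\pi$ and extend by zero to obtain $\mu_t$. Let $\varphi_t(z)=z+O(1/z)$ be the quasiconformal map with coefficient $\mu_t$. It depends continuously on $t$.

Fix $r_0$ such that $\{|z|\ge r_0\}$ lies inside $A$ and misses the collars. The standard bound for univalent maps of $\{|z|>r_0\}$ and the maximum principle give
$$|\varphi_t(z)-z|\le3r_0\qquad(z\in\mathbb C). \tag{2}$$

The coefficient $\mu_t$ is invariant under $f$ and $J$, and is a pullback by $Q$. So $F_t$ is the correspondence defined by the Möbius involution $J_t=\varphi_tJ\varphi_t^{-1}$ and the monic cubic
$$Q_t(z)=3\int_0^z(\zeta-\varphi_tc_1)(\zeta-\varphi_tc_2)\,d\zeta, \tag{3}$$
where $c_1,c_2$ are the finite critical points of $Q$.

## 3. Distortion

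**Lemma 2.** *Let $h(z)=z+O(1/z)$ be $4$-quasiconformal, with Beltrami coefficient vanishing off a bounded measurable set $E$. Then $\sup|h-\mathrm{id}|\le C\sqrt{\operatorname{area}E}$, with $C$ absolute.*

*Proof.* The usual solution of the Beltrami equation [A, Ch. V] expresses $h-\mathrm{id}$ as the Cauchy transform of $h_{\bar z}$. It gives $\|h_{\bar z}\|_s\le C(\operatorname{area}E)^{1/s}$ for an absolute $s>2$. For the conjugate exponent $s'$, comparison with a disc centred at $z$ gives
$$\|(\zeta-z)^{-1}\|_{L^{s'}(E)}\le C(\operatorname{area}E)^{1/s'-1/2}.$$
Apply Hölder's inequality. ∎

**Lemma 3.** *Let $g:W'\to W$ be a proper holomorphic map of degree at most $D$ between bounded simply connected domains. Let $Y\subset W'$ be a domain such that $gY$ has hyperbolic diameter at most $M$ and hyperbolic area at least $1/M$ in $W$. Then, for every connected $X\subset Y$,*
$$(\operatorname{diam}X)^2\le C(D,M)\,(\operatorname{diam}_W gX)^{2/D}\operatorname{area}Y .$$
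*Here $\operatorname{diam}_W$ is hyperbolic diameter, and the other quantities are Euclidean.*

*Proof.* In disc coordinates $g$ is a Blaschke product. So the preimage of a pseudohyperbolic disc of radius $r$ is covered by $D$ such discs of radius $r^{1/D}$. Hence $\operatorname{diam}_{W'}X\le C(\operatorname{diam}_WgX)^{1/D}$.

In particular $\operatorname{diam}_{W'}Y\le C$. By Koebe's theorem, hyperbolic distance on $Y$ is comparable to $\lambda$ times Euclidean distance, for some number $\lambda$. By the Schwarz lemma, $Y$ has hyperbolic area at least $1/M$, so $\lambda^{-2}\le C\operatorname{area}Y$. ∎

**Mañé's theorem** [Ma, ST]. *Suppose a point in the Julia set of a rational map is neither parabolic periodic nor in the $\omega$-limit set of a recurrent critical point. Then it has a neighbourhood $B$ such that all components of all iterated preimages of $B$ map onto $B$ with uniformly bounded degree.*

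**Lemma 4.** *The closure of each first arc lies in a bounded simply connected domain $W\subset U$ such that all components of $f^{-n}(W)$ map onto $W$ with degree at most $D$, independent of $n$. For $c\in\{0,1/4\}$ one can take $D=1$.*

*Proof.* For $c\in\{0,1/4\}$ the closed arc misses the closure of the critical orbit, so any thin $W$ works.

Otherwise we are in case (A). The tip $\beta'$ is not periodic, and $\beta'\in\omega(0)$ would imply $\beta\in\omega(0)$. So Mañé's theorem supplies a neighbourhood $B$ of $\beta'$. Straighten the closed arc by a homeomorphism of the plane. We can then choose a thin $W$ and a topological disc $B'\subset B\cap W$ containing $W\cap\Lambda_-$.

A component of $f^{-n}(W)$ of degree $k$ is a disc with $k-1$ critical points, counted with multiplicity. All of them lie over $B'$. By Riemann–Hurwitz, the preimage of $B'$ in this component is connected. Hence $k$ is bounded. ∎

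From now on, take $N$ so thin that the closure of each first collar lies in its $W$. For a non-main collar $Y$, the map $g$ of Lemma 1 sends $Y$ conformally onto a first collar $Y'$. We choose $\psi_Y$ so that $g\psi_Y=\psi_{Y'}$.

For $t=0$, Lemma 3 gives
$$(\operatorname{diam}\varphi_tX)^2\le C\,(\operatorname{diam}\varphi_tgX)^{2/D}\operatorname{area}\varphi_tY\qquad(X\subset Y\text{ connected}), \tag{4}$$
with $C$ independent of $Y$. In particular $\sum_Y(\operatorname{diam}Y)^2<\infty$. We will see in §5 that (4) holds uniformly in $t$.

## 4. Distinct classes stay apart

Call a continuous real function $u\in W^{1,2}(\hat{\mathbb C})$ *admissible* if the energies $\int|\nabla(u\circ\varphi_t^{-1})|^2$ are bounded in $t$.

**Lemma 5.** *For inequivalent $a,b\in\partial\Lambda$ there is a continuous $u\in W^{1,2}$ with $u(a)\ne u(b)$ that takes a single value $u_Y$ on the tips of each collar $Y$ and satisfies*
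$$\sum_Y\int_S|u\circ\psi_Y-u_Y|^2\,dx\,dy<\infty. \tag{5}$$

*Proof in case (A).* Take any smooth $u$ with $u(\beta)=u(J\beta)$ and $u(a)\neq u(b)$. Put
$$\eta_Y(x)=\operatorname{diam}\psi_Y(\{w\in S:\operatorname{Re}w\ge x\}).$$

By (1), the end of the main collar consists of backward orbits converging to $\beta$. If $c\ne1/4$, then $\beta$ is repelling and $\eta_Y$ decays exponentially. If $c=1/4$, then $\beta$ is a double fixed point. In the coordinate $Z=1/(z-\beta)$, the local inverse of $f$ is a nonzero translation plus $o(1)$, so $\eta_Y(x)=O(1/x)$.

The same bounds hold for the first collar $Y'$, since $f$ is conformal near $\beta'$. As $D=1$ when $c=1/4$, we always have $\int_0^\infty\eta_{Y'}^{2/D}<\infty$.

The two ends of $S$ are symmetric. So the main collar contributes a finite amount to (5), and by (4) at $t=0$ every other collar contributes at most $C\operatorname{area}Y$. ∎

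Case (B) is proved in §7.

**Lemma 6.** *Admissible functions separate inequivalent points.*

*Proof.* Near a point outside $\partial\Lambda\cup\mathcal R$, the dilatation of $\varphi_t$ is bounded uniformly in $t$. So small bump functions there are admissible.

Every other point is equivalent to a point of $\partial\Lambda$. It therefore suffices to make the function $u$ of Lemma 5 admissible and constant on classes, without changing it on $\Lambda$.

Let $\chi$ be smooth, even, equal to 1 on $[-1,1]$, and supported in $(-2,2)$. Put $v_Y=\chi(y)(u_Y-u)$ on $Y$, and $v_Y=0$ elsewhere. This function is continuous, and
$$\int|\nabla v_Y|^2\le C\int_Y|\nabla u|^2+C\int_S|u\circ\psi_Y-u_Y|^2 .$$
Its one or two tips are removable, so $v_Y\in W^{1,2}$.

The collars are disjoint and their diameters tend to zero. Hence $\tilde u=u+\sum v_Y$ converges uniformly and in $W^{1,2}$. It equals $u_Y$ on the part $|y|\le1$ of $Y$, so $\nabla\tilde u=0$ almost everywhere on $\{\mu_t\ne0\}$. Thus the energy of $\tilde u\circ\varphi_t^{-1}$ does not depend on $t$. ∎

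**Proposition 7.** *Let $E,E'\subset\mathbb C$ be compact, with no point of $E$ equivalent to a point of $E'$. Then $\inf_t\operatorname{dist}(\varphi_tE,\varphi_tE')>0$.*

*Proof.* By Lemma 6 and the Lindelöf property, countably many admissible functions $u_k$ separate all inequivalent pairs. Scale them so that their energy bounds sum to at most 1.

Suppose that $a_n\to a\in E$, $b_n\to b\in E'$ and $d_n=|\varphi_{t_n}a_n-\varphi_{t_n}b_n|\to0$. We use the Courant–Lebesgue argument. Let $o_k(r)$ be the oscillation of $u_k\circ\varphi_{t_n}^{-1}$ on the circle of radius $r$ about $\varphi_{t_n}a_n$. By Cauchy–Schwarz,
$$\int_0^\infty\sum_ko_k(r)^2\,\frac{dr}r\le2\pi .$$
So some $r\in(d_n,\sqrt{d_n})$ has $\sum_k o_k(r)^2\le4\pi/\log(1/d_n)$.

The preimages of these circles under $\varphi_{t_n}$ are Jordan curves $\Gamma_n$ enclosing $a_n$ and $b_n$. They are uniformly bounded by (2). Pass to a Hausdorff limit. Every $u_k$ is constant on it, so it lies in one class $Z$.

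One of $a,b$, say $a$, is not in $Z$. Since $Z$ is a point or an arc, a small disc about $a$ can be joined to $\infty$ at positive distance from $Z$. For large $n$, this contradicts the fact that $\Gamma_n$ encloses $a_n$. ∎

## 5. Convergence

Define the *core* of a collar by
$$X_t(Y)=\varphi_t\psi_Y(\{|y|\le\varepsilon\}),$$
and put $d=2^q$. All constants below are independent of $t$.

We use the following fact twice. If a monic polynomial of degree $k$ has modulus at most $\eta$ on a connected set, then the set has diameter at most $2k\eta^{1/k}$. Indeed, it is covered by the discs of radius $\eta^{1/k}$ about the roots.

**Step 1: main collars.** The graph of $F_t^q$ is a curve $\Phi_t(z,w)=0$ of bidegree $(d,d)$. We first normalise $\Phi_t$.

Since $F$ maps $\hat{\mathbb C}\setminus\overline V$ into $\hat{\mathbb C}\setminus U$, the graph of $F^q$ misses $\{|z|,|w|>r_0\}$, points at infinity included. By (2), the polynomial $a^db^d\Phi_t(1/a,1/b)$ has no zero in the bidisc $|a|,|b|<1/(4r_0)$. Scale it to equal 1 at the origin. Factoring it on lines through the origin bounds it by $2^{2d}$ on the bidisc. So $\Phi_t$ has bounded coefficients, and $\Phi_t(z,z)$ is monic of degree $2d$.

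For a main collar $Y$, the map $G=\varphi_t\psi_YL_t^{-1}$ is holomorphic and bounded by $4r_0$ on $\{|y|<2/\varepsilon\}$. Cauchy's estimate gives
$$|G(w)-G(w-\ell)|\le C\varepsilon\qquad(|y|\le1/\varepsilon).$$
By (1) and analytic continuation, $\Phi_t(G(w),G(w-\ell))\equiv0$. Hence $|\Phi_t(z,z)|\le C\varepsilon$ on the core, and
$$\operatorname{diam}X_t(Y)\le C\varepsilon^{1/(2d)}.$$

**Step 2: first collars.** Each first arc lies over a piece of $\delta$ in $\Delta$, and so does some main arc. For their collars $Y'$ and $Y$ we therefore have $Q\psi_{Y'}(w)=Q\psi_Y(\pm w+\text{const})$ locally, hence on all of $S$. So $Q_tX_t(Y')=Q_tX_t(Y)$.

The cubic $Q_t$ is monic with bounded coefficients. Step 1 therefore gives
$$\operatorname{diam}X_t(Y')\le C\varepsilon^{1/(6d)}.$$

**Step 3: all collars.** Let $Y'\subset W$ be a first collar. By Proposition 7, $\varphi_t\overline{Y'}$ stays a definite distance from $\varphi_t\partial W$. Applied to $\partial Y'$ and a point of $Y'\setminus\mathcal R$, the proposition also shows that $\varphi_tY'$ contains a disc of definite radius.

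The domains $\varphi_tW$ are uniformly bounded. So in $\varphi_tW$, the connected set $\varphi_tY'$ has bounded hyperbolic diameter and hyperbolic area bounded below. Lemma 3, applied to the holomorphic maps $\varphi_tg\varphi_t^{-1}$, now gives (4) uniformly in $t$.

With $\alpha=1/(6dD)$, every non-main collar thus satisfies
$$(\operatorname{diam}X_t(Y))^2\le C\varepsilon^{2\alpha}\operatorname{area}\varphi_tY .$$
The sets $\varphi_tY$ are disjoint and lie in a fixed disc. Summing, and adding the main collars,
$$\operatorname{area}\bigcup_YX_t(Y)\le C\varepsilon^{2\alpha}. \tag{6}$$

**Step 4: the Cauchy estimate.** Let $t\le t'\le1-\varepsilon/2$. Then $1\le k_{t'}/k_t\le4$, and $k_{t'}=k_t$ for $|y|\ge\varepsilon$. So $\varphi_{t'}\varphi_t^{-1}$ is 4-quasiconformal, with coefficient vanishing off the cores $X_t(Y)$. Lemma 2 and (6) give
$$\sup|\varphi_{t'}-\varphi_t|\le C\varepsilon^\alpha .$$
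Sum over $\varepsilon,\varepsilon/2,\varepsilon/4,\dots$ It follows that $\varphi_t$ converges uniformly, at the stated rate, to a continuous surjection $\varphi_1$.

The cores shrink to points, so $\varphi_1$ is constant on classes. By Proposition 7 it separates distinct classes.

By (3), $Q_t$ converges to a cubic $Q_1$. Evaluating $J_t\varphi_t=\varphi_tJ$ at three inequivalent points shows that $J_t$ converges to a Möbius involution $J_1$. So $F_t$ converges uniformly to the correspondence $F_1$ defined by $J_1$ and $Q_1$, and $F_1\varphi_1=\varphi_1F$. This proves parts 1 and 2.

## 6. The limit is a mating

On compact subsets of $\Sigma\setminus\delta$, the deformed conformal structure is eventually constant in $t$. Call the limiting surface $\Sigma^*$. Since $\int_0^1y^{-2}dy=\infty$, the annulus $N\setminus\delta$ becomes a half-infinite cylinder. Thus $\Sigma^*$ is a once-punctured sphere with cone points of orders 2 and 3, that is,
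$$\Sigma^*\cong\mathbb H/PSL_2(\mathbb Z).$$

Off $\partial\Lambda\cup\mathcal R$, the map $\varphi_1$ is injective and is locally a uniform limit of maps conformal for the limiting structure. So it is conformal on the interior of $\Lambda$, and $\pi^*=\pi\varphi_1^{-1}$ is a holomorphic branched covering from $\Omega_1=\varphi_1(\Omega\setminus\mathcal R)$ to $\Sigma^*$.

Each component $O$ of $\Omega\setminus\mathcal R$ is simply connected, because $\Lambda\cup\mathcal R$ is connected. Comparing local degrees with cone orders gives:

$(*)$ *If $O$ contains no fold point, then $\pi^*:\varphi_1O\to\Sigma^*$ is the universal orbifold covering. So $\varphi_1O\cong\mathbb H$, with deck group $PSL_2(\mathbb Z)$.*

Now assume (A).

**The limit sets.** The map $\varphi_1$ is injective on each of $\Lambda_\pm$, and the two images meet only at $\varphi_1\beta$. Their union is the complement of $\Omega_1$.

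For $z\in\Lambda_-$ we have $F(z)=\{f(z),Jz'\}$, where $z'$ is the other preimage of $f(z)$. The point $\varphi_1Jz'$ lies in $\varphi_1\Lambda_-$ only if $z'=\beta$, and then it equals $\varphi_1f(z)$. So $F_1$ restricted to $\varphi_1\Lambda_-$ is conjugate to $f_c$ on $K_c$, conformally on the interior. The statement for $\varphi_1\Lambda_+$ follows from $F_1^{-1}=J_1F_1J_1$.

**The group.** The set $\Omega_1$ is completely invariant. Its complement is a one-point union of two copies of the full continuum $K_c$, so $\Omega_1$ is connected by Alexander duality. All fold points lie on $\mathcal R$, so $(*)$ identifies $\Omega_1$ with $\mathbb H$.

On $\Omega_1$, the map $Q_1$ is proper of degree three onto its image, with $\infty$ its only critical point. Its fibres are therefore the orbits of an automorphism $\rho$ of order 3, and the branches of $F_1$ are $J_1\rho^{\pm1}$. The group $\langle J_1,\rho\rangle$ preserves $\pi^*$ and is transitive on its fibres. So it is the whole deck group
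$$PSL_2(\mathbb Z)=\langle\sigma_0\rangle*\langle\rho_0\rangle,\qquad \sigma_0(z)=-1/z,\quad\rho_0(z)=-1/(z+1).$$

After a conjugation, and inverting $\rho$ if necessary, we have $\rho=\rho_0$ and $J_1=v\sigma_0v^{-1}$. Here $v$ is either empty or a reduced word beginning with $\sigma_0$ and ending with $\rho_0^{\pm1}$. In the second case, every alternating product of $J_1$ and $\rho^{\pm1}$ is reduced as written, so none equals $\sigma_0$. This is impossible, since they generate.

Hence $J_1=\sigma_0$, and the branches of $F_1$ are $z+1$ and $z/(z+1)$. **This proves the theorem in case (A).** ∎

The main arc contains both a fixed point of $J$ and a simple critical point of $Q$. So $J_1$ fixes a simple critical point of $Q_1$, which places $F_1$ in the Bullett–Penrose family [BP]. Thus Conjecture 1 of [BH] holds for every $c$ satisfying the recurrence condition in (A).

## 7. Case (B)

It remains to prove Lemma 5 for $c=0$, and to check that $(*)$ applies.

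**Proof of Lemma 5.** Near $\partial\Lambda_-$, write the hybrid conjugacy as $e^{2\pi(s+i\theta)}$, with $\theta\in\mathbb T=\mathbb R/\mathbb Z$. In these quasiconformal coordinates, $f(\theta,s)=(2\theta,2s)$.

Call the pair of tips of a two-ended arc in $U$ a *leaf*, and call their distance its *length*. Leaves are disjoint and unlinked. If $f^n$ maps the arc to a first arc, then the leaf has length $O(2^{-n})$ and lies in the lattice $2^{-n-1}(2^q-1)^{-1}\mathbb Z$. These lattices are nested, so there is $\kappa>0$ such that:

$(\dagger)$ *Distinct leaves of length at least $r$ are at least $\kappa r$ apart.*

*Boundary values.* Let $\mathcal A$ consist of the continuous functions $v$ of bounded variation on $\mathbb T$ that are constant on each leaf and satisfy $|dv|(I)\le C|I|^\tau$ for all intervals $I$. The constants $C,\tau>0$ may depend on $v$. This is an algebra containing the constants. We claim that it separates any two points $\theta_1,\theta_2$ not forming a leaf.

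Draw the leaves as chords of the disc. There are countably many and their lengths tend to zero. So the chord $\theta_1\theta_2$ passes through an open complementary region. The closure of this convex region meets $\mathbb T$ in a set $K$ such that:

- $K$ meets both components of $\mathbb T\setminus\{\theta_1,\theta_2\}$;
- $K$ lies on one closed side of every leaf;
- the complementary intervals of $K$ are spanned by distinct leaves.

Fix $0<\kappa'<\min(\kappa/4,1/2)$. For $\theta\in K$ and small $r$, some point of $K$ lies at distance between $\kappa'r$ and $r$ from $\theta$. Otherwise the complementary intervals on the two sides would violate $(\dagger)$.

Starting from any point of $K$, use this to split each point into two repeatedly, at the scales $r(\kappa'/4)^n$, dividing mass equally. This gives a probability measure $\nu$ on $K$, supported near that point, with $\nu(I)\le C|I|^\tau$.

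Take one such measure in each component of $\mathbb T\setminus\{\theta_1,\theta_2\}$. A primitive of their difference belongs to $\mathcal A$ and separates $\theta_1$ from $\theta_2$. This proves the claim.

Functions in $\mathcal A$ can therefore take prescribed values at finitely many inequivalent points. Choose one on $\partial\Lambda_-$ and, via $J$, one on $\partial\Lambda_+$. Arrange that they agree at the two tips of each main arc and separate $a$ from $b$.

*Extension.* Following Beurling and Ahlfors, extend each function $v$ by letting $u(\theta,s)$ be its mean over $[\theta-|s|,\theta+|s|]$. Cut off smoothly away from the circle. For large $n$, consider the boxes
$$B_{n,k}=\{k2^{-n}\le\theta\le(k+1)2^{-n},\ \ 2^{-n}\le|s|\le2^{1-n}\}.$$
Let $M_{n,k}$ be the $|dv|$-mass within $C_02^{-n}$ of $k2^{-n}$, for a large constant $C_0$. Then $\sum_kM_{n,k}^2\le C2^{-\tau n}$, which is summable. The energy of $u$ on $B_{n,k}$ is at most $CM_{n,k}^2$. As $u$ is continuous across the circle, $u\in W^{1,2}$.

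Each collar approaches its tips nontangentially. In these coordinates, all but finitely many collars in $U$ are scaled copies of finitely many. So, for $C_0$ large, $|u-u_Y|\le M_{n,k}$ on $Y\cap B_{n,k}$.

The total $dx\,dy$-area of the collars in a box is uniformly bounded, since $f$ maps boxes to boxes and preserves this area. Hence $B_{n,k}$ contributes at most $CM_{n,k}^2$ to (5). The part of $\Omega$ outside the boxes and their $J$-images is relatively compact, and contributes a finite amount. ∎

**End of the proof of the theorem.** By §5, $\varphi_1$ induces the required topological conjugacy. Let $O$ be a component of $\Omega\setminus\mathcal R$ such that $\partial(\varphi_1O)$ meets $\varphi_1\Lambda_-\cap\varphi_1\Lambda_+$. Then $\overline O$ meets a closed main arc. We show that $O$ contains no fold point.

For odd $q$, all fold points lie on $\mathcal R$. For even $q$, a first arc separates $T$ from $\partial U$ in $\hat{\mathbb C}\setminus\Lambda_-$, by the description of $E'$ in Lemma 1. Pulling back and applying $J$, every fold point lies in a region cut off from $\partial U$ by a two-ended non-main arc.

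A main arc cannot enter such a region. It cannot land on the region's closure either, since $\partial\Lambda_\pm$ are Jordan curves and tips are distinct. So $O$ lies in no such region, and contains no fold point.

By $(*)$, $\varphi_1O\cong\mathbb H$ with deck group $PSL_2(\mathbb Z)$. The fibres of $\pi^*$ are the grand orbits of $F_1$, so this deck group is exactly the stabiliser of $\varphi_1O$. ∎
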